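# Optimal finite-particle bounds for sequential Monte Carlo on multimodal targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paulin, Jasra and Thiery bounded the asymptotic variance of sequential Monte Carlo (SMC) on multimodal targets and asked for non-asymptotic bounds. We show that their bound holds for every number of particles, up to an absolute constant, and that local Poincaré inequalities can replace their sup-norm hypothesis. We also prove a bound of optimal order under small-set expansion, which improves the theorem of Lee and Santana-Gijzen. For the mean-field Potts model we treat every number of colours and every temperature, and reduce the cost from $O(M^3\log^2M)$ to $O(M)$. For Langevin sampling at inverse temperature $\beta$, we reduce the total simulation time from $O(\beta^2)$ to $O(\log^2\beta\,\log\log\beta)$.

## 1. Setting and previous results

Let $\mu_0,\dots,\mu_n$ be probability measures on a Polish space $E$, with $n\ge1$. Put $g_k=d\mu_k/d\mu_{k-1}$, and let $K_k$ be a $\mu_k$-invariant Markov kernel. We write $\|\cdot\|_k$ for the norm of $L^2(\mu_k)$, and $\Gamma$ for a common upper bound on the $g_k$ when one exists.

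The SMC sampler starts with $N$ independent draws from $\mu_0$. At stage $k$, each of $N$ new particles independently picks a parent with probability proportional to $g_k$, then moves by $K_k$. If all weights vanish, the output is arbitrary. Let $\eta_n$ be the final empirical measure, and put
$$\mathrm{MSE}=\sup\{\mathbb E[\eta_n(f)^2]:\ |f|\le1,\ \mu_n(f)=0\},\qquad \mathrm{TV}=\|\mathbb E\eta_n-\mu_n\|_{\rm TV}.$$

**Paulin, Jasra and Thiery** [1, Theorem 3.2] partition $E$ into modes $F_k^r$ at each stage. Let $B_k=\max_r\mu_{k+1}(F_k^r)/\mu_k(F_k^r)$, and let each $\hat\mu_k(x,\cdot)$ be a sub-probability mixture of the measures $\mu_k(\cdot\mid F_k^r)$. For $f$ as above, they bound the asymptotic variance, as $N\to\infty$, by
$$1+\Gamma\sum_{j=1}^n\prod_{k=j}^{n-1}\big(B_k+\Gamma\|K_k-\hat\mu_k\|_{\infty\to\infty}\big).\tag{1}$$
For the three-colour mean-field Potts model on $M$ spins at the critical temperature, they deduce asymptotic variance $O(M)$ and cost $O(M^3\log^2M)$. They conjecture an extension to all colours and temperatures, and that less frequent resampling lowers the cost.

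**Finite-particle bounds.** Schweizer [2] and Mathews and Schmidler [3] treat kernels that cannot leave a mode. The latter need $N$ of order $(n\Gamma/w_*)^2\varepsilon^{-2}$, up to logarithms, for error $\varepsilon$. Here $w_*$ is the smallest mode weight.

The strongest general multimodal bound I know is that of **Lee and Santana-Gijzen** [4, Theorem 1]. They assume that each $\mu_k$ is a mixture of at most $m$ components, with weights at least $w_*$ and log-Sobolev constants at most $C_{\rm LS}$, and that the Dirichlet form decomposes accordingly. They obtain $\mathrm{MSE}\le\varepsilon^2$ and $\mathrm{TV}\le\varepsilon$ when each kernel runs for time at least $2C_{\rm LS}\Gamma^7$ and
$$N\ge n\max\Big\{\frac{16\,\Gamma m}{w_*\varepsilon^2},\ \frac{128\,\Gamma^{35/8}m^{7/4}}{w_*^{15/8}}\Big\}.\tag{2}$$
They ask whether boundedness of the $g_k$ can be relaxed. They also conjecture that $w_*$ can be replaced by the total variation of the mode weights, or by a bottleneck coefficient as in [5].

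Under different assumptions, on coverage and $\chi^2$-divergence, Golowich et al. [6] obtain $\mathrm{TV}=O(n/\sqrt N)$.

**Low-temperature Langevin sampling.** For double wells of nearly equal depth on a torus, Han, Iyer and Slepčev [7] show that SMC needs total simulation time about $\beta^4$ at fixed accuracy. Agarwal et al. [8] obtain $O(\beta^2)$ with annealed importance sampling. See [9] for $\mathbb R^d$.

## 2. New results

### A general inequality

Put $Q_k(x,dy)=g_k(x)K_k(x,dy)$ and $Q_{j,k}=Q_{j+1}\cdots Q_k$, with $Q_{j,j}=I$. Our first theorem needs only $\mu_{k-1}Q_k=\mu_k$. It allows the state space and the particle number $N_k$ to vary with $k$.

Define probability measures on paths by
$$\mathbf Q_k(dx_{0:k})=\mu_0(dx_0)\prod_{j=1}^kQ_j(x_{j-1},dx_j),$$
and put
$$H_j=\max_{j\le k\le n}Q_{j,k}1,\qquad S(x_{0:n})=\sum_{j=0}^n\frac{H_j(x_j)}{N_j},\qquad \Delta=\mathbf Q_n(\min(1,S)).$$

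**Theorem 1.** For all particle numbers, $\mathrm{MSE}\le8\Delta$ and $\mathrm{TV}\le\Delta$.

All later upper bounds are bounds on $\Delta$, so each controls both errors. The second-moment recursion in the proof comes from [10, 11], and Huggins and Roy [12] used such estimates to bound divergences. Those bounds use sup norms of $Q_{j,k}1$. We keep the dependence on the path, which lets us use $L^2$ maximal inequalities instead.

### Multimodal targets

Call $K_k$ a *run of length $t_k$* in either of two cases:

- $K_k=P_k^{t_k}$, where $P_k$ is $\mu_k$-invariant and is either lazy, or reversible with nonnegative spectrum. Put $\mathcal L_k=P_k-I$.
- $K_k=e^{t_k\mathcal L_k}$ for a $\mu_k$-reversible Markov semigroup.

Let $\mathcal E_k(u)=\langle u,-\mathcal L_ku\rangle_k$ be the Dirichlet form. A mixture $\mu_k=\sum_iw_{k,i}\mu_{k,i}$ satisfies the *local Poincaré inequality* if
$$\sum_iw_{k,i}\operatorname{Var}_{\mu_{k,i}}(u)\le\tau_k\,\mathcal E_k(u)\quad\text{for all }u.\tag{LP}$$
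The components may overlap, the kernel may move between them, and the algorithm need not know them. The hypotheses of [4] imply (LP) with $\tau_k=C_{\rm LS}/2$.

Put $T_ku=K_k(g_{k+1}u)$, and let $b_k$ be the squared norm of $T_k:L^2(\mu_{k+1})\to L^2(\mu_k)$.

**Theorem 2 (no minimum mode weight).** For every $N\ge1$,
$$\Delta\le\frac{5\Gamma}N\sum_{j=1}^n\prod_{k=j}^{n-1}b_k.$$
The factors $b_k$ satisfy the following bounds.

(a) In the setting of (1), $b_k\le B_k+\Gamma\|K_k-\hat\mu_k\|_{\infty\to\infty}$.

(b) Let $K_k$ be a reversible run satisfying (LP). Suppose $\mu_{k+1}=\sum_i\alpha_i$ for measures with $\alpha_i\le\Gamma w_{k,i}\mu_{k,i}$ and $\alpha_i(E)\le B_kw_{k,i}$. Then
$$b_k\le B_k+\frac{\Gamma\tau_k}{2t_k}.$$

Part (a) makes (1) non-asymptotic with no additional hypothesis. In (b) one may always take $\alpha_i=w_{k,i}g_{k+1}\mu_{k,i}$, which for a partition gives the $B_k$ of (1). If $t_k\ge n\Gamma\tau_k$, then (b) gives $\Delta\le9n\Gamma N^{-1}\prod_kB_k$, whatever the number and weights of the modes.

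The next theorem needs no decomposition into modes. For $0<\delta<1$, its hypothesis is *small-set expansion*:
$$\mathcal E_k(u)\ge\lambda_k\|u\|_k^2\quad\text{whenever }u\ge0\text{ and }\mu_k(u>0)\le\delta.\tag{SSE}$$

**Theorem 3.** Let the $K_k$ be runs. In (a) and (b), assume (SSE) and put $\rho=\min_k\lambda_kt_k$.

(a) If $\rho\ge\log(4n\Gamma)$, then for every $N\ge1$,
$$\Delta\le\frac{5n\Gamma}{\delta N}.$$

(b) If the $g_k$ are possibly unbounded but $1+\chi^2(\mu_k\|\mu_{k-1})\le\kappa$, then
$$\Delta\le\frac{4n\kappa}{\delta^2N}+n^3\sqrt{\kappa/\delta}\;e^{-\rho/2}.$$

(c) Suppose (LP) holds with at most $m$ components, of weights at least $w_*$. Then (SSE) holds with $\delta=w_*/2$ and $\lambda_k=1/(2\tau_k)$. For reversible runs, the shorter length $t_k\ge2\tau_k\log(4\Gamma)$ already gives
$$\Delta\le\frac{11\,n\Gamma\sqrt m}{w_*N}.$$

Compared with [4], part (c) replaces log-Sobolev by Poincaré, $\Gamma^7$ by $\log(4\Gamma)$, and $m$ by $\sqrt m$. It removes the second term of (2), and for total variation it replaces $\varepsilon^{-2}$ by $\varepsilon^{-1}$. Part (a) removes $m$ altogether, at the price of a $\log n$ in the run length. Part (b) answers the question about unbounded weights.

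**Theorem 4 (lower bounds).**

(a) Let $\Gamma\ge2$ and $\delta\le1/4$, and let $n\ge2\log_2(1/\delta)$ be even. There is an instance of Theorem 3(a) with
$$\liminf_{N\to\infty}N\cdot\mathrm{MSE}\ge\frac{n\Gamma}{32\,\delta}.$$

(b) For each $n\ge2$ there is an instance with reversible runs and $n+1$ modes, each a single point, such that
$$\prod_k\max\Big(1,\frac{\mu_k(i)}{\mu_{k-1}(i)}\Big)\le32n\ \text{ for every mode }i,\qquad\sum_k\|\mu_k-\mu_{k-1}\|_{\rm TV}\le1,$$
and yet $\mathrm{TV}\ge3/16$ for all $N\le2^n$.

Thus Theorem 3(a) gives the optimal order of the MSE in $n,\Gamma,\delta$ and $N$. In (b), local mixing is immediate and the bottleneck coefficient of [5] is at least $1/(32n)$. So the conjecture of [4], read as polynomial dependence on either displayed quantity, is false. Theorem 2 shows that $\prod_kB_k$ is a valid substitute.

### The Potts model

Fix $q\ge2$ and $\beta>0$. For $\sigma\in[q]^k$, let $s(\sigma)$ be its vector of colour frequencies, and put
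$$\pi_k(\sigma)=\mathcal Z_k^{-1}\exp(\beta k|s(\sigma)|^2).$$
The *interpolation to independence* of [1] is $\mu_k=\pi_k\otimes\mathrm{Unif}([q]^{M-k})$, for $0\le k\le M$. Let $K_k$ apply a kernel $J_k$ to the first $k$ spins and redraw the others uniformly.

**Theorem 5.** There is $C=C(q,\beta)$ such that the following hold for all $M\ge2$ and $N\ge1$.

(a) Let the $J_k$ be any $\pi_k$-invariant kernels that commute with permutations of the sites. Any number of Glauber steps, including zero, is allowed. Then $\Delta\le CM/N$.

(b) A variant that adds each spin by a heat-bath draw and resamples only when the number of spins doubles returns $N$ particles with $\Delta\le C/N$. It uses at most $CNM$ arithmetic operations and random draws.

This proves both conjectures of [1] stated above, the second with a fixed resampling schedule. The cost in (b) is of the order of the size of the output. The model can also be sampled directly, for example from (8) below; the theorem concerns the performance of SMC.

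### Langevin sampling

Let $V$ be a smooth Morse function on $\mathbb T^d$, with any number of wells of any depths. For $\beta\ge4$ put $n=\lceil\log_2\beta\rceil$ and $\beta_k=2^{k-n}\beta$. Let $\mu_0$ be uniform, and let $\mu_k\propto e^{-\beta_kV}$ for $k\ge1$. Let $K_k$ run
$$dX=-\nabla V(X)\,dt+\sqrt{2/\beta_k}\,dB$$
for time $t$.

**Theorem 6.** There is $C=C(V,d)$ such that $t\ge C\log n$ implies $\Delta\le Cn/N$. Hence $\mathrm{MSE}\le\varepsilon^2$ is achieved in total simulation time $O(\varepsilon^{-2}\log^2\beta\,\log\log\beta)$.

As in [7, 8], cost here means exact diffusion time, and the dependence on $V$ and $d$ is not explicit. Those papers space the $\beta_k$ linearly, whereas we double them.

## 3. Proof of Theorem 1

Let $\zeta_k^i$ be the ancestral line of particle $i$ at stage $k$. For a path function $F\ge0$, write $Q_kF=\int Q_k(x_{k-1},dx_k)F(x_{0:k})$. Define
$$\gamma_k(F)=\frac{Z_k}{N_k}\sum_iF(\zeta_k^i),\qquad Z_0=1,\qquad Z_k=\gamma_{k-1}(Q_k1).$$
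A function of a single state is evaluated at the endpoint of the path.

Given the past, and if $Z_k>0$, the $\zeta_k^i$ are independent with law $F\mapsto\gamma_{k-1}(Q_kF)/Z_k$. Hence $\mathbb E\gamma_k(F)=\mathbf Q_k(F)$. Separating distinct and equal indices also gives, for $\psi\ge0$,
$$\mathbb E[\gamma_k(F)\gamma_k(\psi)\mid\text{past}]\le\gamma_{k-1}(Q_kF)\gamma_{k-1}(Q_k\psi)+\frac{\gamma_{k-1}(Q_k(F\psi))\,\gamma_{k-1}(Q_k1)}{N_k}.\tag{3}$$
If $Z_k=0$, all these terms vanish.

Fix $a\ge1$ and a function $\phi$ with $0\le\phi\le a$ and $\mu_n(\phi)=1$. Put
$$\mathcal C_k=\{Q_{k,l}1:k\le l\le n\}\cup\{Q_{k,n}\phi\},\qquad W_k=\exp\Big(a\sum_{j\le k}\frac{H_j(x_j)}{N_j}\Big).$$
Every $\psi\in\mathcal C_k$ satisfies $\psi\le aH_k$ and $\mu_k(\psi)=1$. Both $Q_k\psi$ and $Q_k1$ lie in $\mathcal C_{k-1}$. We claim that
$$\mathbb E[\gamma_k(F)\gamma_k(\psi)]\le\mathbf Q_k(FW_k)\qquad(F\ge0,\ \psi\in\mathcal C_k).\tag{4}$$
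For $k=0$ the left side is at most $\mu_0(F(1+\psi/N_0))$. For $k\ge1$, (3) and induction bound it by $\mathbf Q_k(FW_{k-1}(1+\psi/N_k))$. Since $1+z\le e^z$, this proves (4).

Put $A=\gamma_n(\phi)$. For $p>0$ and $A>0$, convexity gives
$$A^{-p}\ge(1+p)W_n^{-p}-pAW_n^{-p-1}.$$
Multiply by $F$, where $0\le F\le\phi$, integrate against $\gamma_n$, and take expectations. The event $A=0$ contributes nothing, because $\gamma_n(F)=0$ there. Applying (4) to $FW_n^{-p-1}$ gives
$$\mathbb E[\gamma_n(F)A^{-p};A>0]\ge\mathbf Q_n(Fe^{-paS}).\tag{5}$$

*Total variation.* Take $\phi=1$, $a=p=1$ and $F=1_D(x_n)$ for a measurable set $D$. Since $1-e^{-S}\le\min(1,S)$, we get $\mathbb E\eta_n(D)\ge\mu_n(D)-\Delta$.

*Mean squared error.* Let $|f|\le1$ and $\mu_n(f)=0$. Take $F=\phi=1\pm f$, $a=2$ and $p=1/2$. The variables $A_\pm=\gamma_n(1\pm f)$ have mean one, so (5) gives
$$\sum_\pm\mathbb E(\sqrt{A_\pm}-1)^2=2\sum_\pm\big(1-\mathbb E\sqrt{A_\pm}\big)\le4\,\mathbf Q_n(1-e^{-S})\le4\Delta.$$
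With $x=\sqrt{A_+}$ and $y=\sqrt{A_-}$,
$$\eta_n(f)^2=\Big(\frac{x^2-y^2}{x^2+y^2}\Big)^2\le\frac{2(x-y)^2}{x^2+y^2}\le2\big[(x-1)^2+(y-1)^2\big].$$
The last step is Cauchy–Schwarz applied to $x-y=y(x-1)-x(y-1)$. The outer inequality is trivial if $x=y=0$. Thus $\mathrm{MSE}\le8\Delta$. ∎

**The form used below.** Return to the sampler of Section 1. For $1\le j\le k\le n$ put
$$u_{j,k}=T_j\cdots T_{k-1}1,\qquad U_j=\max_{j\le k\le n}u_{j,k},$$
with $u_{k,k}=1$. The operators $T_j$ are positive and satisfy $\mu_j(T_ju)=\mu_{j+1}(u)$. In particular $\mu_j(u_{j,k})=1$.

We have $Q_{j-1,k}1=g_ju_{j,k}$. Therefore $H_{j-1}\le1+g_jU_j$, and $x_{j-1}$ has law $u_{j,n}\mu_j$ under $\mathbf Q_n$. Since $H_n=1$ and $n+1\le2n$,
$$\Delta\le\frac{2n}N+\sum_{j=1}^n\mu_j\Big(u_{j,n}\min\Big(1,\frac{g_jU_j}N\Big)\Big)\le\frac{2n}N+\frac\Gamma N\sum_{j=1}^n\mu_j(u_{j,n}U_j).\tag{6}$$

## 4. Proof of Theorem 2

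Put $\Lambda_j=\prod_{k=j}^{n-1}b_k$. Each $b_k\ge1$, because $T_k1$ has mean one. Clearly $\|u_{j,n}\|_j\le\sqrt{\Lambda_j}$. We prove the Doob-type maximal inequality
$$\|U_j\|_j\le e\sqrt{\Lambda_j}.$$
The main bound then follows from (6) and Cauchy–Schwarz, since $2+e<5$.

Define $Y_n=1$ and $Y_j=\max(1,T_jY_{j+1})$. By positivity, $U_j\le Y_j$. Put $z_j=\|Y_j-1\|_j^2$. Since $T_j$ preserves means,
$$z_j\le\|T_jY_{j+1}-1\|_j^2\le z_{j+1}+(b_j-1)\|Y_{j+1}\|_{j+1}^2\le z_{j+1}+(b_j-1)(1+\sqrt{z_{j+1}})^2.$$
Let
$$\Psi(z)=(1+\sqrt z)^2\exp\Big(-\frac{2\sqrt z}{1+\sqrt z}\Big).$$
Then $\Psi'(z)=\Psi(z)/(1+\sqrt z)^2$, which is positive and decreasing. So $\Psi$ is increasing and concave, and its tangent at $z_{j+1}$ gives $\Psi(z_j)\le b_j\Psi(z_{j+1})$. As $\Psi(0)=1$, we conclude that
$$\|Y_j\|_j^2\le(1+\sqrt{z_j})^2\le e^2\Psi(z_j)\le e^2\Lambda_j.$$

*(a)* Cauchy–Schwarz gives $(T_ku)^2\le T_k1\cdot T_k(u^2)$, so $b_k\le\|K_kg_{k+1}\|_\infty$. Now use $\hat\mu_kg_{k+1}\le B_k$ and $g_{k+1}\le\Gamma$.

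*(b)* By reversibility, the adjoint of $T_k$ is $K_k:L^2(\mu_k)\to L^2(\mu_{k+1})$. Let $v=K_k\psi$ and $a_i=\mu_{k,i}(v)$. By Minkowski's inequality, Jensen's inequality and (LP),
$$\|v\|_{k+1}\le\Big(\sum_i\alpha_i(E)a_i^2\Big)^{1/2}+\Big(\sum_i\alpha_i\big((v-a_i)^2\big)\Big)^{1/2}\le\sqrt{B_k}\,\|v\|_k+\sqrt{\Gamma\tau_k\mathcal E_k(v)}.$$
The spectral theorem gives $\|v\|_k^2+2t_k\mathcal E_k(v)\le\|\psi\|_k^2$. Indeed $e^{-2tz}(1+2tz)\le1$ for $z\ge0$, and $(1-z)^{2t}\le e^{-2tz}$ for $z\in[0,1]$. By Cauchy–Schwarz,
$$\|v\|_{k+1}^2\le\Big(B_k+\frac{\Gamma\tau_k}{2t_k}\Big)\|\psi\|_k^2.\qquad∎$$

## 5. Proof of Theorem 3

Put $L=1/\delta$. We use a truncation familiar from spectral profile arguments [13]. If $v\ge0$ and $\mu_k(v)\le1$, then
$$\|(K_kv-L)_+\|_k\le e^{-\rho/2}\|v\|_k.\tag{7}$$

To prove this, let $v_t$ be the evolution of $v$ after time $t$, and put $h_t=(v_t-L)_+$. Markov's inequality gives $\mu_k(h_t>0)\le\delta$, so (SSE) applies to $h_t$.

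In discrete time, $h_{t+1}\le P_kh_t$ by Jensen's inequality. Also $\|P_kh\|_k^2\le\langle h,P_kh\rangle_k$. For lazy $P_k$ this follows by expanding $\|(2P_k-I)h\|_k^2\le\|h\|_k^2$, and otherwise it follows from the spectral theorem. Hence $\|h_{t+1}\|_k^2\le(1-\lambda_k)\|h_t\|_k^2$.

In continuous time, the Markov property of the Dirichlet form gives
$$\frac d{dt}\|h_t\|_k^2=-2\mathcal E_k(v_t-L,h_t)\le-2\mathcal E_k(h_t)\le-2\lambda_k\|h_t\|_k^2.$$
In both cases (7) follows.

*(a)* Put $\theta=\sqrt\Gamma e^{-\rho/2}$, and first suppose only that $\theta\le1/2$. We have
$$\|g_{j+1}u\|_j\le\sqrt\Gamma\,\|u\|_{j+1},\qquad\|\min(u_{j,k},L)\|_j\le\sqrt L.$$
Backward induction on $j$, using (7), therefore gives
$$\|(u_{j,k}-L)_+\|_j\le2\theta\sqrt L,\qquad\|u_{j,k}\|_j\le2\sqrt L.$$
Under the hypothesis of (a), $\theta\le1/(2\sqrt n)$. Summing squares over $k$ gives $\|(U_j-L)_+\|_j\le\sqrt L$. Hence
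$$\mu_j(u_{j,n}U_j)\le L+2\sqrt L\cdot\sqrt L=3L,$$
and (6) finishes the proof.

*(b)* Put $\epsilon=\sqrt{\kappa L}\,e^{-\rho/2}$ and $e_{j,k}=\mu_j((u_{j,k}-L)_+)$. The function $v=\min(u_{j+1,k},L)$ satisfies $\|g_{j+1}v\|_j\le L\sqrt\kappa$. The set $\{T_jv>L\}$ has measure at most $\delta$. So (7) and Cauchy–Schwarz give $\mu_j((T_jv-L)_+)\le\epsilon$.

Since $u_{j,k}=T_jv+T_j(u_{j+1,k}-L)_+$, we get $e_{j,k}\le\epsilon+e_{j+1,k}$. Hence $e_{j,k}\le(k-j)\epsilon$. Also $L\,\mu_j(U_j>2L)\le\sum_ke_{j,k}$. The $j$th summand in the first bound of (6) is therefore at most
$$e_{j,n}+L\,\mu_j(U_j>2L)+\frac{2L^2\mu_j(g_j)}N\le n^2\epsilon+\frac{2L^2\kappa}N.$$
Summing over $j$ proves (b).

*(c)* If $u\ge0$ and $\mu_k(u>0)\le w_*/2$, then $\mu_{k,i}(u>0)\le1/2$ for every $i$. By Cauchy–Schwarz, $\operatorname{Var}_{\mu_{k,i}}(u)\ge\mu_{k,i}(u^2)/2$. This proves (SSE). The stated run length gives $\theta\le1/2$, so $\|u_{j,k}\|_j\le2\sqrt L$, now with $L=2/w_*$.

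Let $\Pi_j$ be the spectral projection of $-\mathcal L_j$ on $[0,1/\tau_j)$. As in [14], its rank is at most $m$. Otherwise its range would contain a nonzero $u$ with all $\mu_{j,i}(u)=0$, contradicting (LP).

The operator $R_j=(I-\Pi_j)T_j$ has norm at most $\sqrt\Gamma e^{-t_j/\tau_j}\le1/16$. Iterating $u_{j,k}=\Pi_ju_{j,k}+R_ju_{j+1,k}$, and using $\Pi_k1=1$, gives
$$u_{j,k}=\sum_{l=j}^kR_j\cdots R_{l-1}\Pi_lu_{l,k}.$$
Let $(\varphi_{l,i})_i$ be an orthonormal basis of the range of $\Pi_l$. The coefficients of $\Pi_lu_{l,k}$ have Euclidean norm at most $2\sqrt L$, for every $k$. So, pointwise,
$$U_j\le2\sqrt L\sum_{l=j}^n\Big(\sum_i(R_j\cdots R_{l-1}\varphi_{l,i})^2\Big)^{1/2}.$$
Thus $\|U_j\|_j\le\frac{32}{15}\sqrt{Lm}$, and $\mu_j(u_{j,n}U_j)\le9\sqrt m/w_*$. Apply (6). ∎

## 6. Proof of Theorem 4

*(a)* On $\{0,1\}\times[0,1]$, take
$$\mu_k=\mathrm{Bernoulli}(w_k)\otimes\mathrm{Unif}[0,(2/\Gamma)^k],\qquad w_k=\max(2\delta,2^{k-n-1}).$$
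Then $g_k\le\Gamma$. Let $K_k$ redraw the second coordinate. This kernel is an orthogonal projection, so it is a run of any length. It satisfies (LP) with $\tau_k=1$ and weights at least $2\delta$, and hence (SSE).

Take $f(x)=2x_1-1$. For $1\le j\le n/2$ we have $w_{j-1}=w_j=2\delta$. Thus $g_j=\Gamma/2$ on the support of $\mu_j$, and $K_jQ_{j,n}f=1/(4\delta)$ on $\{x_1=1\}$. It follows that
$$\|Q_{j-1,n}f\|_{j-1}^2=\mu_j\big(g_j(K_jQ_{j,n}f)^2\big)\ge\frac\Gamma{16\delta}.$$
For bounded weights and bounded centred $f$, the variable $\sqrt N\eta_n(f)$ converges in law to a centred Gaussian of variance $\sum_{j=0}^n\|Q_{j,n}f\|_j^2$ [15, Chapter 9]. Fatou's lemma gives the claim.

*(b)* Let $E=\{0,\dots,n\}$ and $R=32n$. Define
$$c_k\mu_k(i)=\begin{cases}R2^{n+1},&i=0,\\ R2^i,&1\le i\le k,\\ 2^i,&i>k.\end{cases}$$
The normalisers $c_k$ increase and lie in $[R2^{n+1},R2^{n+2}]$. At stage $k$ only the state $k$ gains mass. It gains a factor at most $R$ and an amount at most $2^{k-n-1}$. This proves the two displayed conditions. Also $\mu_n(n)\ge1/4$.

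For $k<n$, let $K_k$ redraw a point of $\{k,k+1\}$ from $\mu_k$ conditioned on that pair, and fix all other points. Let $K_n=I$. Then $K_k(k,k+1)=2/(R+2)$. The single path $(1,2,\dots,n,n)$ therefore has $\mathbf Q_n$-mass
$$\frac{2R^n}{c_n}\Big(\frac2{R+2}\Big)^{n-1}=\mu_n(n)\Big(\frac R{R+2}\Big)^{n-1}\ge\frac{15}{16}\,\mu_n(n).$$
So $F=1\{x_0\ne1,\ x_n=n\}$ satisfies $\mathbf Q_n(F)\le\mu_n(n)/16$.

Since $g_k\ge c_{k-1}/c_k$, we always have $Z_n\ge c_0/c_n\ge1/2$. If no initial particle equals $1$, then $\eta_n(n)\le2\gamma_n(F)$. For $N\le2^n$ we obtain
$$\mathbb E\eta_n(n)\le N\mu_0(1)+\frac{\mu_n(n)}8\le\frac1R+\frac{\mu_n(n)}8\le\frac{\mu_n(n)}4.$$
Hence $\mathrm{TV}\ge3/16$. ∎

With identity kernels, the same example has $H_j\le R$, so $O(n^2)$ particles suffice. Moves between modes can therefore make SMC exponentially worse.

## 7. Proof of Theorem 5

In this section constants depend only on $q$ and $\beta$. We put $d=q-1$ and $n=M$, and $\asymp$ means equality up to such constants.

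### 7.1 An integral representation

For $y\in\mathbb R^q$ put
$$p_y(c)=\frac{e^{2\beta y_c}}{\sum_be^{2\beta y_b}},\qquad G(y)=\beta|y|^2-\log\sum_be^{2\beta y_b}+\varphi,$$
where the constant $\varphi$ is chosen so that $\min G=0$. Let $\mathcal M$ be the set of minimisers. Each satisfies $y=p_y$, so it has positive coordinates and lies in $\mathcal A=\{y:\sum_cy_c=1\}$.

Integrating $e^{-\beta k|y-s|^2}$ over $\mathcal A$ gives the classical Hubbard–Stratonovich formula
$$\pi_k(\sigma)=\frac1{I_k}\int_{\mathcal A}e^{-kG(y)}\prod_{i\le k}p_y(\sigma_i)\,dy,\qquad I_k=\int_{\mathcal A}e^{-kG},\qquad\mathcal Z_k=\mathrm{const}\cdot k^{d/2}e^{k\varphi}I_k.\tag{8}$$

We use one result of Ellis and Wang [16, Theorem 2.1 and Proposition 2.2]: *for $q\ge3$ and every $\beta>0$, the set $\mathcal M$ is finite and the Hessian of $G$ is positive definite at each of its points.* Since $G$ grows quadratically at infinity, for $q\ge3$ we get
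$$G(y)\asymp\operatorname{dist}(y,\mathcal M)^2,\qquad I_k\asymp k^{-d/2},\qquad\mathcal Z_k\asymp e^{k\varphi}.$$
For $q=2$, the restriction of $G$ to the line $\mathcal A$ is analytic and grows quadratically. It has finitely many zeros, each of finite even order. So $I_k\asymp k^{-\vartheta}$ for some $\vartheta\le1/2$.

For a function $u$ on $[q]^{k+1}$ define
$$D_ku(\sigma)=\sum_c\frac{\pi_{k+1}(\sigma c)}{\pi_k(\sigma)}u(\sigma c),\qquad r_k=D_k1.$$
On such functions $T_k=J_kD_k$. Hence $u_{j,k}$ is a symmetric function of the first $j$ spins.

Since $G\ge0$, formula (8) gives $r_k\le I_k/I_{k+1}$. Therefore $g_1=1$, $g_{k+1}\le qr_k\le C$, and
$$u_{j,k}\le I_j/I_k\le C(k/j)^{d/2}.\tag{9}$$
We will prove
$$\pi_j(u_{j,M}U_j)\le C\sqrt{M/j}.\tag{10}$$
Part (a) follows by inserting (10) into (6). For $q=2$, (10) is immediate from (9). For $q\ge3$, we show that summing out one spin already provides enough smoothing.

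### 7.2 A contraction estimate

**Lemma 7.** Let $q\ge3$. For all sufficiently large $k$, every symmetric $u\ge0$ with $\pi_{k+1}(u)=1$ satisfies
$$\pi_k((D_ku)^2)\le(1-1/k)\,\pi_{k+1}(u^2)+C/k.$$

*Proof.* Identify symmetric functions with functions of the count vector, which for $k$ spins is $x=ks$.

*Step 1: the weights.* We have
$$0\le I_k-I_{k+1}\le\int_{\mathcal A}Ge^{-kG}\le\frac2kI_{k/2}\le\frac CkI_k.$$
So $\mathcal Z_k/\mathcal Z_{k+1}=e^{-\varphi+O(1/k)}$. Expanding $|x+e_c|^2/(k+1)-|x|^2/k$ now gives, uniformly in $\sigma$ and $c$,
$$\frac{\pi_{k+1}(\sigma c)}{\pi_k(\sigma)}=p_s(c)\,e^{-G(s)+O(1/k)}.$$
Hence $r_k=e^{-G(s)+O(1/k)}$. Moreover, the conditional probabilities $\pi_{k+1}(c\mid x)$ of the last spin are bounded below by a positive constant.

In particular $r_k\le1+C/k$ everywhere. We can also fix a constant $R$ such that $r_k\le1-1/k$ outside
$$\mathcal W=\{x:\operatorname{dist}(x,k\mathcal M)\le R\sqrt k\}.$$

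*Step 2: conditioning.* Let $\nu$ be the law of the counts of the first $k$ spins under $\pi_{k+1}$. It has density $r_k$ with respect to their law under $\pi_k$. Let $\bar u(x)$ and $v(x)$ be the conditional mean and variance of $u$ given these counts. Then $D_ku=r_k\bar u$ and $\nu(\bar u)=1$, and
$$\pi_{k+1}(u^2)=\nu(\bar u^2)+\nu(v).$$
By Step 1,
$$\pi_k((D_ku)^2)=\nu(r_k\bar u^2)\le(1-1/k)\,\nu(\bar u^2)+\frac Ck\,\nu(\bar u^21_{\mathcal W}).\tag{11}$$

Identify count vectors with points of $\mathbb Z^d$ through their first $d$ coordinates. Lattice neighbours $x$ and $x'=x+e_c-e_q$ have the common extension $x+e_c=x'+e_q$. Compare both conditional means with the value of $u$ at this extension. The lower bound on the conditional probabilities gives
$$(\bar u(x)-\bar u(x'))^2\le C\,(v(x)+v(x')).\tag{12}$$

*Step 3: a Poincaré inequality on small cubes.* For large $k$, every lattice point within distance $(R+q)\sqrt k$ of $k\mathcal M$ is a count vector whose frequencies are bounded away from zero. At such points, Stirling's formula gives
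$$\nu(x)\asymp k^{-d/2}\exp\big(-k[G(s)+\mathrm{KL}(s\|p_s)]\big)\asymp k^{-d/2}.$$
The last step holds because the bracket is smooth, nonnegative and zero on $\mathcal M$, and hence is $O(1/k)$ at these points.

Fix $0<\epsilon\le1$. Tile $\mathbb Z^d$ by cubes with $\ell=\lceil\epsilon\sqrt k\rceil$ vertices per side. The cubes that meet $\mathcal W$ lie in the region just described. The graph Laplacian of a cube $B$ has spectral gap at least $\ell^{-2}$, so
$$\sum_B\bar u^2\le\ell^2\sum_{x\sim x'\text{ in }B}(\bar u(x)-\bar u(x'))^2+\ell^{-d}\Big(\sum_B\bar u\Big)^2.$$
Multiply by $k^{-d/2}$ and sum over these cubes. Using (12), $\bar u\ge0$ and $\nu(\bar u)=1$, we obtain for $k\ge\epsilon^{-2}$
$$\nu(\bar u^21_{\mathcal W})\le C\epsilon^2k\,\nu(v)+C\epsilon^{-d},$$
with $C$ independent of $\epsilon$. Insert this in (11). Choose $\epsilon$ so that the coefficient of $\nu(v)$ is at most $1/2$, which is at most $1-1/k$. ∎

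The kernel $J_k$ contracts $L^2(\pi_k)$ and preserves means and symmetry. Backward induction with Lemma 7 therefore gives $\pi_j(u_{j,k}^2)\le C$ for all large $j$ and all $k\ge j$. The boundedly many remaining steps each cost a factor at most $\Gamma$, so the bound holds for all $j\le k$.

If $j\le l\le k\le2l$, then (9) gives $u_{l,k}\le C$, and positivity gives $u_{j,k}\le Cu_{j,l}$. Hence
$$U_j\le C\max\{u_{j,2^aj}:\ a=0,1,\dots,\ 2^aj\le M\}.$$
It follows that $\pi_j(U_j^2)\le C(1+\log(M/j))$. Cauchy–Schwarz now proves (10), and with it part (a).

### 7.3 Linear cost

To *grow* a configuration of $k$ spins, append the colour $c$ with probability $\pi_{k+1}(c\mid x)\propto e^{2\beta x_c/(k+1)}$. For this subsection set
$$n=\lceil\log_2M\rceil,\qquad k_l=\min(2^l,M),\qquad N_l=\lceil N(M/k_l)^{3/4}\rceil.$$
Apply Theorem 1 with the following choices.

- $\mu_l$ is the law of a $\pi_{k_l}$ sample grown to $k_{l+1}$ spins.
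- $g_{l+1}=d\pi_{k_{l+1}}/d\mu_l=\prod_{k=k_l}^{k_{l+1}-1}r_k$.
- $K_{l+1}$ grows a configuration from $k_{l+1}$ to $k_{l+2}$ spins.

Then $\mu_lQ_{l+1}=\mu_{l+1}$, $\mu_n=\pi_M$ and $N_n=N$. The measure $\mu_0$ is easy to sample, since $\pi_1$ is uniform. Also $g_{l+1}\le I_{k_l}/I_{k_{l+1}}\le C$.

Let $u_{j,k}$ and $U_j$ be the functions of Section 7.1 with every $J_k=I$. For $l'>l$ we have $Q_{l,l'}1=g_{l+1}u_{k_{l+1},k_{l'}}$. So, by (10), for $l<n$,
$$\mathbf Q_n(H_l(x_l))\le1+C\,\pi_{k_{l+1}}(u_{k_{l+1},M}U_{k_{l+1}})\le C\sqrt{M/k_l}.$$
Since $H_n=1$,
$$\Delta\le\frac CN\sum_{l=0}^n(k_l/M)^{1/4}\le\frac CN.$$

Each growth step takes $O(q)$ operations given the counts. So does evaluating $r_k$ up to a factor common to all particles. Resampling takes time linear in the number of particles. Including the copying of configurations, the total cost is at most
$$C\sum_lN_lk_l\le CNM^{3/4}\sum_lk_l^{1/4}\le CNM.\qquad∎$$

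## 8. Proof of Theorem 6

Normalise $\min V=0$, and let $x_1,\dots,x_m$ be the local minima. Constants depend only on $V$ and $d$. Laplace's method gives $\int e^{-\beta V}\asymp\beta^{-d/2}$ for $\beta\ge1$, so we may take $\Gamma\le C$.

We use the harmonic approximation for the Witten Laplacian ([17]; [18, Chapter 11]): *there is $c>0$ such that, for all large $\beta$, the operator $-\beta^{-1}\nabla\cdot\nabla+\nabla V\cdot\nabla$ on $L^2(e^{-\beta V})$ has exactly $m$ eigenvalues in $[0,c)$, counted with multiplicity.*

Fix $k<n$ with $\beta_k$ large, and let $\Pi$ be the corresponding spectral projection in $L^2(\mu_k)$. Choose fixed smooth cutoffs $\chi_i$ with disjoint supports, such that $\chi_i=1$ near $x_i$ and $V>V(x_i)$ on $\operatorname{supp}\chi_i\setminus\{x_i\}$. Laplace's method gives constants $a_i,c'>0$ with
$$\mu_k(\chi_i^2)=a_ie^{-\beta_kV(x_i)}\big(1+O(1/\beta_k)\big),\qquad\mathcal E_k(\chi_i)\le Ce^{-c'\beta_k}\mu_k(\chi_i^2).\tag{13}$$

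Let $\Pi'$ be the orthogonal projection in $L^2(\mu_k)$ onto the span of the $\chi_i$. The supports are disjoint, so the second estimate in (13) extends to this span. As $c\|(I-\Pi)v\|_k^2\le\mathcal E_k(v)$, we get $\|(I-\Pi)\Pi'\|\le C/\beta_k$.

Orthogonal projections of equal finite rank satisfy $\|(I-\Pi')\Pi\|=\|(I-\Pi)\Pi'\|$. Consequently
$$\|(I-\Pi')K_k\|\le C/\beta_k+e^{-ct}.$$

Since $V(x_i)\ge0$, the first estimate in (13) gives $\|v\|_{k+1}\le(1+C/\beta_k)\|v\|_k$ on the range of $\Pi'$. For arbitrary $v$ we have $\|v\|_{k+1}\le\sqrt\Gamma\,\|v\|_k$. Split $K_k\psi$ by $\Pi'$, and recall that $K_k:L^2(\mu_k)\to L^2(\mu_{k+1})$ is the adjoint of $T_k$. This gives
$$\sqrt{b_k}\le1+C/\beta_k+Ce^{-ct}.$$

For the boundedly many $k$ with $\beta_k$ not large, use $b_k\le\Gamma$. We have $\sum_k1/\beta_k\le2$, and $ne^{-ct}\le1$ once $t\ge c^{-1}\log n$. Hence $\prod_kb_k\le C$, and Theorem 2 gives $\Delta\le Cn/N$.

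Finally, take $N$ of order $n\varepsilon^{-2}$ and $t$ of order $\log n$. The total simulation time is $Nnt=O(\varepsilon^{-2}n^2\log n)$. ∎
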